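# A short variational proof of the Chen–Ishii theorem on $-K^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ishii proved that the values of $-K^2$ for normal surface singularities satisfy the descending chain condition, that the least nonzero value is $1/3$, and that all accumulation points are rational. We give a short proof by writing $-K^2$ as the maximum of a quadratic function on the resolution graph. One evaluation of this function bounds the graph up to the lengths of its chains of $(-2)$-curves, and the maximum is visibly nondecreasing in those lengths. The proof uses no determinants, no auxiliary contractions and no classification of graphs.

## 1. Introduction

Let $(X,o)$ be a singular point of a normal complex surface. Let $Y\to X$ be its minimal resolution, with reduced exceptional divisor $E=\sum E_i$. The *numerical canonical divisor* $K$ is the $\mathbb Q$-divisor supported on $E$ such that $K\cdot E_i=K_Y\cdot E_i$ for all $i$. The *numerical index* is the least positive integer $r$ such that $rK$ is integral.

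Write $v=-K^2$, and let $\mathcal V\subset\mathbb Q_{\ge0}$ be the set of all values of $v$. One has $v=0$ exactly when $K=0$, that is, for rational double points.

**Theorem** (Chen–Ishii [CI, Theorems 1.4, 1.10, 2.3, 3.6]).

**(a)** *If $v\neq0$, then $v\ge 1/3$. Equality holds if and only if $E$ is a single smooth rational $(-3)$-curve, that is, for the cyclic quotient singularity $\frac13(1,1)$.*

**(b)** *The set $\mathcal V$ contains no infinite strictly decreasing sequence. Equivalently, it has no accumulation point from above.*

**(c)** *Every accumulation point of $\mathcal V$ is rational.*

**(d)** *For fixed $v$, only finitely many numbers occur as coefficients of $K$. In particular, the numerical index is bounded.*

In (d), Chen and Ishii state only the bound on the index, although their argument also gives the first assertion.

### Previous work

The only earlier proof I know is the original one. It has three parts.

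1. Successive boundedness arguments and the ADE classification reduce the problem to inserting chains of $(-2)$-curves into a fixed graph [CI, 1.3, 1.10].
2. Such an insertion is shown not to decrease $v$. This uses a contraction of the chain, an identity between two intersection matrices, and Cramer's rule [CI, 1.5–1.9].
3. Rationality is proved by an induction over the chains, with determinant estimates that produce an invertible limiting matrix [CI, 2.2–2.3].

The analogues of (b) and (c) for volumes of projective log surfaces are due to Alexeev [A] and Alexeev–Liu [AL]. They are not used here.

### What is new

The contribution of this note is the proof. All three parts above are replaced by consequences of the formula $v=\max_D\,(2K\cdot D+D^2)$.

1. A single divisor $D$, with coefficients $1$ and $\frac12$, gives an explicit linear bound for the whole graph outside its $(-2)$-chains (Lemma 1). This inequality is not in [CI].
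2. The length $\ell$ of a chain enters only through a term $-(y_i-y_j)^2/\ell$ (Lemma 2), so monotonicity needs no computation.
3. An accumulation point is the finite supremum of a quadratic polynomial with rational coefficients, and so is rational. No limiting matrix has to be invertible.

The complete proof is in §§2–3. Section 4 is not needed for the Theorem. It recovers the remaining results of [CI] on accumulation points, without Artin's classification of rational triple points.

Several ingredients are familiar. The inequality $(K+D)^2\le0$ is used in [CI, §3] to bound the multiplicity and the arithmetic genus. Completing the square in this way is standard for the Riemann–Roch function; see for instance [KN]. Lemma 2 and the resulting monotonicity are the series law and Rayleigh's principle for electrical networks [DS]. Finiteness up to $(-2)$-chains goes back, for degenerate fibres, to Artin and Winters [AW]. The passage to a subsequence in §3 is the usual proof of Dickson's lemma.

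## 2. The maximum formula

Put $k_i=K\cdot E_i$ and $p_i=p_a(E_i)$. We use the following standard facts (see [BHPV]).

- The divisor $E$ is connected and its intersection form is negative definite.
- The numbers $p_i$ and $k_i$ are nonnegative integers, the latter because the resolution is minimal.
- Adjunction holds: $E_i^2=2p_i-2-k_i$.

Let $\Gamma$ be the graph with one vertex $i$ for each $E_i$, and with $E_i\cdot E_j$ edges between distinct vertices $i$ and $j$. We do not assume that $E$ has normal crossings or smooth components. Let $d_i$ be the valency of $i$. A connected graph with $N$ vertices has at least $N-1$ edges, so

$$\sum_i(d_i-2)\ge-2,\quad\text{with equality exactly when $\Gamma$ is a tree.}\tag{1}$$

For a real divisor $D=\sum x_iE_i$, put

$$F(x)=2K\cdot D+D^2=v+(K+D)^2 .$$

By negative definiteness,

$$v=\max_x F(x),\quad\text{and the maximum is attained only at } D=-K.\tag{2}$$

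Adjunction and the identity $2x_ix_j=x_i^2+x_j^2-(x_i-x_j)^2$ give

$$F(x)=\sum_i f_i(x_i)-\sum_{\text{edges }ij}(x_i-x_j)^2,\qquad f_i(t)=k_i\,t(2-t)+(2p_i+d_i-2)\,t^2.\tag{3}$$

**Lemma 1.** $\displaystyle\sum_i\bigl(3k_i+2p_i+|d_i-2|\bigr)\le 4v+6.$

*Proof.* Take $x_i=\frac12$ if $d_i\le1$, and $x_i=1$ otherwise. A term $(x_i-x_j)^2$ in (3) is at most $\frac14$, and it vanishes unless the edge has an end of valency $1$. Put $\varepsilon_i=1$ if $d_i=1$, and $\varepsilon_i=0$ otherwise. Then

$$4v\ge4F(x)\ge\sum_i\bigl(4f_i(x_i)-\varepsilon_i\bigr).$$

The $i$-th summand equals $3k_i+2p_i-2$ if $d_i\le1$, and $4k_i+8p_i+4(d_i-2)$ if $d_i\ge2$. In both cases it is at least

$$3k_i+2p_i+|d_i-2|+3(d_i-2).$$

Sum over $i$ and apply (1). ∎

Call $i$ a *node* if $(k_i,p_i,d_i)\ne(0,0,2)$. The other vertices are the $(-2)$-curves of valency two, and they have $f_i=0$. There is at least one node: otherwise $K=0$, and (3) gives $E^2=F(1,\dots,1)=0$.

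As $\Gamma$ is connected, its edges are therefore partitioned into *chains*. These are paths that join two nodes, possibly equal, and have no node in their interior. Replace each chain by a single edge $e$, and let $\ell_e\ge1$ be the number of edges in that chain. We obtain a graph $S$ on the set of nodes, possibly with loops and multiple edges, in which node $i$ still has valency $d_i$. The *skeleton* is this graph with its vertex labels $(k_i,p_i)$. The lengths $\ell_e$ are not part of the skeleton.

Each node contributes at least $1$ to the sum in Lemma 1. A bound on $v$ therefore bounds the number of nodes, their labels and their valencies. Hence

$$\text{singularities with bounded $v$ have only finitely many skeleta.}\tag{4}$$

**Lemma 2.** *For real vectors $y$ indexed by the nodes, put*

$$G(y)=\sum_{\text{nodes }i}f_i(y_i)-\sum_{\text{edges }e=ij\text{ of }S}\frac{(y_i-y_j)^2}{\ell_e}.\tag{5}$$

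*Then $v=\max G$. If $y$ maximizes $G$, the coefficients of $-K$ are obtained from $y$ by linear interpolation along the chains.*

*Proof.* Fix the values $x_i=y_i$ at the nodes. Along a chain of length $\ell$ from $i$ to $j$, the $\ell$ successive differences of $x$ add up to $y_j-y_i$. By Cauchy–Schwarz, the sum of their squares is at least $(y_i-y_j)^2/\ell$, with equality when the differences are equal. The interior vertices contribute nothing to the first sum in (3). So $F(x)\le G(y)$, with equality for the linear interpolation of $y$. Now apply (2). ∎

The polynomials $f_i$ in (5) depend only on the skeleton.

## 3. Proof of the Theorem

**(a)** Put $\kappa=\sum k_i$, and define the integer $g$ by $2g-2=\sum(2p_i+d_i-2)$. By (1) we have $g\ge0$, with equality exactly when $\Gamma$ is a tree and all $p_i=0$. For every real $t$,

$$v\ge F(t,\dots,t)=\kappa\,t(2-t)+(2g-2)t^2.\tag{6}$$

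If $v\ne0$, then $\kappa\ge1$, and $t=\frac13$ gives $v\ge(5\kappa+2g-2)/9\ge\frac13$.

If $v=\frac13$, then $\kappa=1$ and $g=0$, and $K=-E/3$ by (2). The component with $k_i=1$ is then a smooth rational $(-3)$-curve, and $1=K\cdot E_i=(3-d_i)/3$. Thus $d_i=0$ and $E=E_i$. Conversely, a single such curve has $K=-E/3$ and $v=\frac13$.

**Passing to a subsequence.** Consider any sequence of singularities whose values $v_n$ are bounded. By (4), we may pass to a subsequence with a fixed skeleton $S$. Every sequence of positive integers has a constant or a strictly increasing subsequence. So we may also assume that the length of each edge of $S$ is either constant or strictly increasing in $n$. Call such a sequence *regular*, and call edges of the second kind *growing*.

Let $G_n$ be the function (5) for the $n$-th term of a regular sequence. Then $G_1\le G_2\le\cdots$ pointwise. The limit $G_\infty$ is obtained from (5) by omitting the terms of the growing edges. By Lemma 2,

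$$v_1\le v_2\le\cdots,\qquad \lim_n v_n=\sup_n\sup_yG_n(y)=\sup_yG_\infty(y).\tag{7}$$

**(b)** A strictly decreasing sequence in $\mathcal V$ is bounded. The corresponding singularities would have a regular subsequence, contradicting (7).

**(c)** By (7), an accumulation point is the finite supremum of a polynomial

$$G_\infty(y)=2c^{T}y-y^{T}Ay,$$

where $c$ is a rational vector and $A$ is a rational symmetric matrix. Since $G_\infty$ is bounded above on each line through $0$, the matrix $A$ is positive semidefinite and $c$ is orthogonal to $\ker A$. So the rational linear system $Az=c$ has a real solution, and hence a rational solution $z$. Then

$$G_\infty(y)=c^Tz-(y-z)^TA(y-z),$$

and the supremum is $c^Tz\in\mathbb Q$.

**(d)** Suppose the assertion fails for some $v$. Then there is a sequence of singularities with this value of $v$ for which the sets of coefficients of $K$ are pairwise distinct. We may assume that the sequence is regular. Let $y$ maximize $G_1$. Then

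$$v=G_1(y)\le G_n(y)\le v,$$

so $y$ maximizes every $G_n$. Moreover, $G_1(y)=G_2(y)$ forces $y_i=y_j$ on each growing edge $ij$. The linear interpolation of $y$ is thus constant along each growing chain, and independent of $n$ along the other chains. By Lemma 2, the set of coefficients of $K$ is independent of $n$, a contradiction. ∎

## 4. Complement: which numbers are accumulation points

**Proposition** ([CI, 2.4–2.6, 2.8]).

**(i)** *For positive integers $k$ and $m\le k+1$, the number $k^2/m$ is an accumulation point of $\mathcal V$. Hence every positive integer is an accumulation point, and every rational number is congruent modulo $\mathbb Z$ to an accumulation point.*

**(ii)** *The accumulation points in $[0,1]$ are $1$ and the numbers $m/(m+1)$ for $m\ge1$.*

*Proof.* (i) Take a star of smooth rational curves whose centre has self-intersection $-(k+2)$. Give it $r$ arms, with $1\le r\le k+1$, consisting of $\ell_1,\dots,\ell_r$ curves of self-intersection $-2$. The quadratic part of (3) shows that this graph is negative definite. By plumbing and Grauert's contraction criterion [G], it is the minimal resolution graph of a normal singularity. Here

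$$G(y)=2ky_0-(k+2-r)y_0^2-\sum_{j=1}^r\Bigl(y_j^2+\frac{(y_0-y_j)^2}{\ell_j}\Bigr).$$

Maximizing first over $y_1,\dots,y_r$ and then over $y_0$ gives

$$v=\frac{k^2}{k+2-r+\sum_j 1/(\ell_j+1)}.\tag{8}$$

Take $r=k+2-m$ and let all $\ell_j\to\infty$. The values tend to $k^2/m$ strictly from below. The choice $m=k$ gives the integer $k$. For positive integers $a,b$, the choice $k=a(b+1)$, $m=ab$ gives $a/b+a(b+2)$.

(ii) The numbers $1$ and $\frac12$ occur by (i). Taking $k=1$, $r=2$ and $\ell_2\to\infty$ in (8) gives $(\ell_1+1)/(\ell_1+2)$.

Conversely, let $\alpha<1$ be an accumulation point. Choose a regular sequence of distinct positive values $v_n\to\alpha$. By (7), all $v_n<1$. Inequality (6) with $t=\frac12$ gives $\kappa=1$, and then with $t=1$ it gives $g=0$. So $S$ is a tree, all $p_i$ vanish, one node $a$ has $k_a=1$, and all other $k_i$ vanish.

Delete the growing edges from $S$, and let $C$ be the component containing $a$. We continue to write $d_i$ for valencies in $S$. Let $s$ be the number of growing edges meeting $C$. Then $s\ge1$, because the $v_n$ are distinct, and

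$$\sum_{i\in C}(d_i-2)=s-2.$$

Let $u$ be the number of nodes $i\ne a$ of $C$ with $d_i=1$. Take $y_i=\frac12$ at these nodes, $y_i=1$ on the rest of $C$, and $y_i=0$ elsewhere. Then

$$1>\alpha\ge G_\infty(y)\ge 1+(s-2)+\tfrac34u-\tfrac14u=s-1+\tfrac12u.$$

Hence $s=1$ and $u\le1$. Thus $\sum_{i\in C}(d_i-2)=-1$, and no node other than $a$ has valency two. This leaves three cases.

The variables outside $C$ contribute a separate quadratic form to $G_\infty$. That form is bounded above, so its supremum is $0$, and we may set those variables to zero.

- $C=\{a\}$, with $d_a=1$. Then $\alpha=\max(2y_a-2y_a^2)=\frac12$.
- $C$ is one edge $ab$ of length $\ell$, with $d_a=2$ and $d_b=1$. Then
$$\alpha=\max\Bigl(2y_a-y_a^2-y_b^2-\frac{(y_a-y_b)^2}{\ell}\Bigr)=\frac{\ell+1}{\ell+2}.$$
- $C$ is a path $a,b,c$, with valencies $1,3,1$. Taking $(y_a,y_b,y_c)=(1,2,1)$ gives $\alpha\ge 0+4-1-2=1$, which is excluded. ∎

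For fixed $v$, Chen and Ishii also bound the multiplicity, the embedding dimension, the genera and the plurigenera. Those bounds are short deductions from (d), the inequality $(K+D)^2\le0$ and earlier results [CI, §3], and we do not repeat them.
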